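\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\roman*)},itemsep=1pt}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\At}{\widetilde{\mathcal A}}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
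\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\m}{\mathfrak m}
\newcommand{\hm}{\hat\mu}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Characteristic Class and Canonical Trace in Deformation Quantization of Character Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moduli spaces of flat connections can be quantized combinatorially, using quantum groups or Drinfeld associators, and geometrically, by the methods of Fedosov and Kontsevich. We prove that the two results agree. For a compact simple simply connected group and any choice of boundary conjugacy classes, the combinatorial star product descends to the smooth symplectic moduli space, and its characteristic class is exactly $[\omega]/\hbar$. This includes closed surfaces. We then show that the Haar trace decomposes into the canonical traces of the generic symplectic leaves, and that these are the asymptotic expansions of the $q$-traces of Roche and Szenes. This proves the conjecture of Roche and Szenes in every rank.
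\end{abstract}

\tableofcontents

\section{Introduction}

The moduli space of flat $G$-connections on a surface, with the Poisson structure of Atiyah--Bott \cite{AB} and Goldman \cite{Gol}, can be quantized in two very different ways. One can use its description by holonomies and replace $G$ by a quantum group or by the Drinfeld category \cite{AGS,AMR,RS,LBS,BZBJ}. Or one can fix the conjugacy classes of the boundary holonomies and apply a general construction to the resulting symplectic manifold: that of Fedosov \cite{Fed}, of Kontsevich \cite{Kon}, or of Berezin--Toeplitz. The constructions of the first kind are now known to agree with each other. Karlsson, Keller, M\"uller and Pulmann \cite{KKMP} identified the star products of Li-Bland and \v Severa with skein algebras, and Pulmann \cite{Pul} gave explicit coherent isomorphisms between the star products attached to different spines. In this paper we compare the first kind with the second.

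A star product on a symplectic manifold $(X,\omega)$ is determined up to equivalence by its characteristic class $\theta\in[\omega]/\hbar+H^2(X,\C)[[\hbar]]$, and it carries a canonically normalized trace. In 2000, Roche and Szenes constructed a trace on the quantum group deformation of the moduli space, given by a series which converges for $|q|<1$. They conjectured that the class of this deformation is $[\omega]/\hbar$, and that the asymptotic expansion of their trace at $q=1$ is, up to an explicit factor, the canonical trace \cite[Conjecture~7.2]{RS}. Andersen \cite{An12} asked how the combinatorial quantization is related to the Berezin--Toeplitz one, and Pulmann \cite{Pul} expects his Haar traces to be related to those of \cite{RS}.

We prove the conjecture. Let $G$ be compact, simple and simply connected, of rank $r$, and let the surface have genus $g$ and $n\ge1$ boundary circles, with $2g-2+n>0$. For \emph{every} tuple $c$ of conjugacy classes, the combinatorial star product with $q=e^{\pi i\hbar}$ induces a star product $\A_c$ on the smooth symplectic moduli space $M_c$, and
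\begin{equation}\label{eq:intro-class}
\theta(\A_c)=[\omega_c]/\hbar
\end{equation}
(Theorem~\ref{thm:class}). Thus $\A_c$ is equivalent to the star products of Fedosov and Kontsevich, with no change of the parameter. The case $c=0$ covers skein algebras of closed surfaces (Proposition~\ref{prop:closed}). On the moduli space of stable bundles of rank $d$ and coprime degree, $\A_c$ is the Berezin--Toeplitz star product of level $k$ with $\hbar=1/(k+d)$ exactly (Corollary~\ref{cor:BT}).

For non-special $c$, the Haar trace of \cite{Pul} has a density $\tr_c$ along $M_c$. This density is the asymptotic expansion of the Roche--Szenes trace (Theorem~\ref{thm:asymptotics}), and the canonical trace is
\begin{equation}\label{eq:intro-trace}
\Tr_c=|Z|\,\bigl(|P/Q^\vee|\,\hbar^{-r}\bigr)^{g-1}\,\delta(\hbar\rho)^{2-2g-n}\prod_{j=1}^n\delta(c_j)\cdot\tr_c
\end{equation}
(Theorem~\ref{thm:trace}). Here $Z$ is the centre of $G$, $P$ and $Q^\vee$ are the weight and coroot lattices, and $\delta$ is the Weyl denominator.
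\smallskip

For $SU(2)$, Roche and Szenes proved that the asymptotic expansion exists and that the second half of their conjecture follows from the first. Other comparisons concern the quantum representations. Andersen \cite{An05} treated abelian moduli spaces. For $SU(2)$, March\'e and Paul \cite{MP} showed that curve operators are Toeplitz operators on the punctured torus and the four-punctured sphere, and Detcherry \cite{Det} computed the first two terms of their symbols in any genus. We know of no earlier computation of $\theta$ for a nonabelian group in higher genus.

The proof of \eqref{eq:intro-class} uses no formula for the star product. The boundary Wilson loops define quantum action variables $\hm$, and skeins ending on the boundary give bimodules which shift $\hm$ by exactly $\hbar$ times a weight. With these bimodules, the errors $\theta(\A_c)-[\omega_c]/\hbar$ for regular $c$ are governed by a single cohomology class on the regular part of the Poisson moduli space. Weyl symmetry forces this class to extend over the non-regular part, and the whole space has no second cohomology.

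Several ingredients have precedents. The shift identity is a skein version of a theorem of Kostant \cite{Kos}. That quantized line bundles shift the characteristic class is due to Bursztyn and Waldmann \cite{BW}, and quantum Duistermaat--Heckman theorems for Hamiltonian reductions appear in \cite{Fe98,Los}. In passing from \eqref{eq:intro-class} to \eqref{eq:intro-trace} we follow the plan of \cite{RS}, together with the usual derivation of Riemann--Roch numbers from volumes \cite{BL}. Our equivalences are not explicit, and we do not claim that they respect the mapping class group actions. Andersen's question is therefore answered for the underlying algebras only.

\section{Background}

\subsection{Moduli spaces of flat connections}

Let $G$ be as above. Let $\ft$ be the real span of its roots, with the inner product for which long roots have square length $2$. The map $c\mapsto e^{2\pi ic}$ identifies $\ft/Q^\vee$ with a maximal torus $T$, and the closed alcove $\Delta\subset\ft$ with the set of conjugacy classes. We regard class functions on $G$ as functions on $\ft$ invariant under the affine Weyl group. The irreducible representation of highest weight $\lambda$ is $E_\lambda$, its character is $\chi_\lambda$, and
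\[
\delta(c)=\prod_{\alpha>0}2\sin\pi(\alpha,c),\qquad \rho=\tfrac12\sum_{\alpha>0}\alpha .
\]

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with $n\ge1$ boundary circles, and assume $\varkappa=2g-2+n>0$. Let $V=\{v_1,\dots,v_n\}$ contain one point of each boundary circle. The group $G^n$ acts on the framed moduli space
\[
R=\Hom(\Pi_1(\Sigma,V),G)\cong G^{\varkappa+n},
\]
with quotient $G^{\varkappa+1}/G$. The conjugacy classes of the boundary holonomies define an invariant map $\mu\colon R\to\Delta^n\subset\h$, where $\h=\ft^n$.

\begin{definition}
A point of $R$ is \emph{good} if its stabilizer is the diagonal copy of $Z$. We denote by $M$ the quotient of the set of good points by $G^n$, and put $M_c=\mu^{-1}(c)\subset M$. We call $c$ \emph{regular} if it lies in the interior of $\Delta^n$. The union of the $M_c$ with $c$ regular is $M^\circ$.
\end{definition}

The space $M$ is a Poisson manifold, and its symplectic leaves are the components of the $M_c$. We normalize their symplectic forms $\omega_c$ to be those of Chern--Simons theory at level one. Over $M^\circ$ the boundary holonomies reduce the structure group to $T^n$. Every $\nu\in\h$ in the root lattice of $G^n$ thus defines a line bundle $L_\nu$ on $M^\circ$.

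Given $c$, let $K\subset G^n$ be the centralizer of $e^{2\pi ic}$. It is connected. Let $W_c$ be its Weyl group, and write $\kk=\z\oplus\s$ with $\z$ central and $\s$ semisimple. Accordingly $\h=\h_\z\oplus\h_\s$.

\begin{proposition}\label{prop:box}
Every $x\in M_c$ has arbitrarily small neighbourhoods which are products of balls
\[
U=B\times B_\z\times B_\s\subset\R^{2m}\times\kk^*,
\]
with the product of the standard symplectic structure and the linear Poisson structure. The map $\mu-c$ sends a point to the intersection of its coadjoint orbit with a Weyl chamber of $K$.

If $S\subset M_c$ is open and relatively compact, a tubular neighbourhood of $S$ has the form $Y\times_KB_\kk$, with the same description of $\mu$. Here $Y\to S$ is a principal $K/Z$-bundle and $B_\kk\subset\kk^*$ is a ball.
\end{proposition}

\begin{proof}
The boundary holonomy makes $R$ a quasi-Hamiltonian $G^n$-space \cite[Section~9]{AMM}. By the cross-section theorem \cite[Section~7]{AMM}, near $M_c$ the space $M$ is the quotient of a quasi-Hamiltonian $K$-space. Multiply its moment map by the central element $e^{-2\pi ic}$ and take the logarithm. This gives a Hamiltonian $K$-space \cite[Section~3]{AMM} on which $K/Z$ acts freely. The first claim is now the local normal form of a moment map \cite{GS}. The second is the equivariant Ehresmann lemma, since the moment map is a submersion.
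\end{proof}

We call such $U$ a \emph{box}. The coordinate $z$ on $B_\z$ is the $\h_\z$-component of $\mu-c$. The regular part of a box is
\begin{equation}\label{eq:regular-box}
U^\circ=U\cap M^\circ\cong B\times C\times K/T^n,
\end{equation}
where $C=\mu(U^\circ)$ is convex. On the flag manifold $K/T^n$, the $L_\nu$ are the homogeneous line bundles. Hence $\nu\mapsto c_1(L_\nu)$ induces an isomorphism $\h_\s\to H^2(U^\circ,\R)$.

\begin{proposition}\label{prop:H2}
We have $H^2(M,\C)=0$.
\end{proposition}

\begin{proof}
A point of $G^{\varkappa+1}$ which is not good is conjugate into $H^{\varkappa+1}$, where $H$ is one of finitely many centralizers of non-central elements. These points form a closed semialgebraic set of codimension at least the minimum of $\varkappa\dim G/H$. The number $\dim G/H$ is even and positive, and equals $2$ only for $G=SU(2)$. Unless $G=SU(2)$ and $\varkappa=1$, the codimension is therefore at least $4$, so the good locus has the same $H^2$ as $G^{\varkappa+1}$, namely zero. The good locus is a principal $G/Z$-bundle over $M$, and $H^1(G/Z,\C)=0$, so $H^2(M,\C)$ injects into this group.

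In the remaining case, $M$ is an open cube. Its coordinates are the two rotation angles and the angle between the two axes.
\end{proof}

\subsection{Skeins in the Drinfeld category}

The Drinfeld category $\mathcal C$ has the finite-dimensional representations of $G$ as objects and $\Hom_G(-,-)[[\hbar]]$ as morphisms. Its braiding is the flip composed with $e^{\pi i\hbar t}$, where $t$ is the Casimir tensor, and its associator is $\Phi(2\pi i\hbar t_{12},2\pi i\hbar t_{23})$. For any Drinfeld associator $\Phi$, it is ribbon equivalent to the category of representations of the quantum group at $q=e^{\pi i\hbar}$ \cite{Dri,BK}. We may therefore take $\Phi$ even. We recall that
\begin{equation}\label{eq:qdim}
\dim_qE_\lambda=\delta(\hbar(\lambda+\rho))/\delta(\hbar\rho),
\end{equation}
and that a suitably oriented loop coloured by $E$ around a strand coloured by $E_\lambda$ acts by the scalar $\chi_E(\hbar(\lambda+\rho))$ \cite[Section~3.3]{BK}.

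\begin{definition}
Let $E=E_1\boxtimes\dots\boxtimes E_n$ be a representation of $G^n$. The \emph{skein module} $\Sk(E)$ is spanned over $\C[[\hbar]]$ by $\mathcal C$-coloured ribbon graphs in $\Sigma\times[0,1]$ with one end, coloured $E_j$, on each $v_j\times[0,1]$, modulo the relations which hold in balls. Stacking gives products $\star\colon\Sk(E)\otimes\Sk(F)\to\Sk(E\otimes F)$. They are associative up to the associator of $E,F$ and a third colour. The \emph{skein algebra} is $\Sk=\Sk(\C)$.
\end{definition}

Choose a skeleton of $\Sigma$ with vertex set $V$. A \emph{spin network} is the skeleton with an irreducible colour on each edge and a coupon at each vertex. The following is known, and holds also for the annulus.

\begin{theorem}[{\cite{AMR,LBS,BZBJ}, \cite[Section~7]{KKMP}}]\label{thm:skein}
There is an isomorphism
\[
\Sk(E)\cong(\OO(R)\otimes E)^{G^n}\otimes\C[[\hbar]]
\]
which sends a spin network with $\hbar$-independent coupons to its holonomy function. Modulo $\hbar$, it sends every skein to its holonomy function. Under this isomorphism, $\star$ is a series of bidifferential operators on $R$. On $\Sk$ it is a star product with
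\begin{equation}\label{eq:commutator}
f\star f'-f'\star f=\frac{\hbar}{2\pi i}\{f,f'\}+O(\hbar^2).
\end{equation}
\end{theorem}

The isomorphism is obtained by fusing the strands along each edge and applying the Peter--Weyl theorem. The product of two spin networks differs from the classical one by fixed braidings, associators and duality morphisms. These act by elements of tensor powers of $U\g$, and hence by invariant differential operators. By \cite{KKMP,Pul}, the algebra $\Sk$ is identified with the invariant part of each star product of \cite{LBS,Pul} by the action of chord diagrams. Such an identification is an equivalence of star products and preserves the Haar integral.

The formulas for $\star$ make sense for smooth equivariant maps $R\to E$. We obtain a sheaf of algebras $\A=C^\infty_M[[\hbar]]$ and sheaves of bimodules $\B_E$ on $M$. Polynomial equivariant maps realize all finite jets of smooth ones. Hence an identity between differential operators which holds for skeins holds for these sheaves.

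\begin{proposition}\label{prop:parity}
The substitution $\hbar\mapsto-\hbar$ is an anti-automorphism of $\A$. It fixes every skein given by a coloured multicurve without crossings.
\end{proposition}

\begin{proof}
Since $\Phi$ is even, the substitution preserves the associator and the duality of $\mathcal C$, and inverts the braiding and the twist. Combined with the reflection of $[0,1]$, it therefore preserves the skein relations and reverses the order of stacking. The resulting map fixes all diagrams without crossings and with $\hbar$-independent coupons. In particular it fixes the spin networks with such coupons.
\end{proof}

\subsection{Characteristic class and canonical trace}

Let $(X,\omega)$ be a symplectic manifold of dimension $2m$, with a star product normalized as in \eqref{eq:commutator}. All linear derivations and automorphisms below are series of differential operators.

An \emph{Euler derivation} is a $\C$-linear derivation of the form $\hbar\partial_\hbar+\sum_{k\ge0}\hbar^kD_k$, with $D_k$ differential operators. Euler derivations $D_\alpha$ exist on small open sets, and on overlaps $D_\beta-D_\alpha=\hbar^{-1}\ad d_{\alpha\beta}$. The \v Cech coboundary of $d_{\alpha\beta}$ is locally constant. It defines a class $d(\star)\in H^2(X,\C)[[\hbar]]$.

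\begin{theorem}[\cite{Del,GR}]\label{thm:deligne}
Star products on $X$ are classified up to equivalence by a class $\theta\in[\omega]/\hbar+H^2(X,\C)[[\hbar]]$, which is compatible with changes of the parameter $\hbar$. The series $\hbar^2\partial_\hbar\theta$ is a fixed non-zero multiple of $d(\star)$. If $\hbar\mapsto-\hbar$ is an anti-automorphism, the coefficient of $\hbar^0$ in $\theta$ vanishes.
\end{theorem}

The \emph{canonical trace} $\Tr$ is the trace which equals $\hbar^{-m}\int f\,\omega^m/m!$ in every chart where the product is identified with the Moyal product.

\begin{theorem}[\cite{Fed,NT}]\label{thm:index}
If $X$ is connected, every $\C[[\hbar]]$-linear trace on compactly supported functions is a multiple of $\Tr$. If $X$ is compact, then $\Tr(1)=\int_Xe^{\theta}\hat A(X)$.
\end{theorem}

The class $\theta$ and the index formula extend to compact symplectic orbifolds \cite{PPT}. On an orbifold, $\Tr$ will always mean the integral of the usual trace density. This is the untwisted sector of the trace in \cite{PPT}, and the formula for $\Tr(1)$ is unchanged.

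\section{New results on boundary Wilson loops}

This section contains the tools. We first use the boundary Wilson loops to define the quantizations $\A_c$, and then construct the bimodules which relate them.

\subsection{Functions of the boundary holonomy}

For a character $\phi$ of $G^n$, let $\phi(\hm)\in\Sk$ be the union of the $n$ boundary-parallel loops coloured by the corresponding representations. This defines a homomorphism from polynomial class functions to the centre of $\Sk$.

We extend it to smooth class functions. Let $p=(p_1,\dots,p_{nr})$ be real generators of the algebra of polynomial class functions, and let $\hat p=p(\hm)$. By a theorem of Schwarz \cite{Sch}, a smooth class function has the form $\phi=F\circ p$ with $F$ smooth. We put
\begin{equation}\label{eq:calculus}
\phi(\hm)(x)=\sum_I\frac{\partial^IF(p(x))}{I!}\,\bigl(\hat p-p(x)\bigr)^{\star I}(x).
\end{equation}
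The sum is finite in each order of $\hbar$, because $\star$ is bidifferential. It does not depend on $F$, because the image of $p$ is the closure of its interior. For polynomial $F$ it agrees with the earlier definition. Comparing jets, we see that $\phi\mapsto\phi(\hm)$ is a homomorphism to the centre of $\A$, that it obeys the chain rule, and that it is local in $\mu$.

Near $M_c$ we may thus take for $\phi$ any smooth function near $c$ which is invariant under $W_c$ acting with centre $c$. The coordinate $z$ is an example, and we write $\hat z=z(\hm)$. On $M^\circ$ we may take $\phi=\mu$, which gives the $\h$-valued central element $\hm$ itself.

\subsection{Quantization of the leaves}

\begin{proposition}\label{prop:local}
Let $U$ be a box around a point of $M_c$.
\begin{enumerate}
\item The star product on $U$ is equivalent to the tensor product of the Moyal product on $\R^{2m}$ and the Poincar\'e--Birkhoff--Witt product on $\kk^*$, by an equivalence which takes $\hat z$ to $z$.
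\item The centre of $\A(U)$ consists of the $\phi(\hm)$, with $\phi$ a series of $W_c$-invariant smooth functions.
\item Every $\C[[\hbar]]$-linear derivation of $\A(U)$ which kills $\hat z$ has the form $\hbar^{-1}\ad d$.
\item There is an Euler derivation $D$ of $\A(U)$ with $D\hat z=\hat z$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $f$ independent of $z$, send $z^If$ to $\hat z^{\star I}\star f$. By Taylor's formula, as in \eqref{eq:calculus}, this map extends to a series of differential operators $\mathrm{id}+O(\hbar)$. After this change of trivialization, left and right $\star$-multiplication by $\hat z$ are ordinary multiplication by $z$. The star product then contains no $z$-derivatives, so it is a family of star products on $B\times B_\s$ with parameter $z$.

The Poisson cohomology of $B\times B_\s$, with or without parameters, is the tensor product of $H^\bullet(\s)$ and the Casimir functions. This follows from the Poincar\'e lemma on $B$ and averaging over the compact group on $B_\s$ \cite{GW}. It vanishes in degrees $1$ and $2$, as $\s$ is semisimple.

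If two families of star products agree modulo $\hbar^k$, their difference in order $k$ is a Hochschild coboundary plus a Poisson $2$-cocycle. The cocycle is the Lie derivative of the Poisson bivector along some vector field $X$. It is removed by the equivalence $\exp(\hbar^{k-1}X)$, suitably scaled, and the coboundary is removed by an equivalence $\mathrm{id}+O(\hbar^k)$. Induction gives (i).

The leading term of a central element is a Casimir function, and hence a $W_c$-invariant smooth function of $\mu$. The leading term of a derivation as in (iii) is a Poisson vector field which kills $z$, and hence is Hamiltonian. Subtracting and iterating gives (ii) and (iii). For (iv), take $D=\hbar\partial_\hbar+\frac12y\partial_y+\xi\partial_\xi$ in the model (i), where $y$ and $\xi$ are linear coordinates on $\R^{2m}$ and $\kk^*$.
\end{proof}

\begin{proposition}\label{prop:quotient}
For every $c$ there is a unique quotient $\A_c$ of the sheaf of algebras $\A$ such that
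\begin{enumerate}
\item $\A_c\cong C^\infty_{M_c}[[\hbar]]$ as a sheaf of $\C[[\hbar]]$-modules, and the quotient map is restriction to $M_c$ modulo $\hbar$;
\item $\hat z$ is sent to zero.
\end{enumerate}
It is a star product on $M_c$ for which $\hbar\mapsto-\hbar$ is an anti-automorphism. The derivations $D$ of Proposition~\ref{prop:local} descend to Euler derivations of $\A_c$.
\end{proposition}

\begin{proof}
In the local model, evaluation at $0\in\kk^*$ is a homomorphism onto the Moyal algebra. Its kernel is the ideal generated by the linear functions on $\kk^*$, and it is preserved by $D$.

Consider any quotient satisfying (i) and (ii). Suppose that the images of all linear functions on $\s^*$ are divisible by $\hbar^k$. This holds for $k=1$. Their commutators are then divisible by $\hbar^{2k+1}$. Since these commutators are $\hbar$ times the Lie bracket, up to a constant, and $[\s,\s]=\s$, the images are divisible by $\hbar^{2k}$. So they vanish, and the quotient is the one just described. By this uniqueness, the local quotients glue.

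Pullback along a tubular retraction onto $M_c$ identifies $\A_c$ with $C^\infty_{M_c}[[\hbar]]$ and makes the product bidifferential. The anti-automorphism of Proposition~\ref{prop:parity} fixes $\hat z$, so it descends to $\A_c$ by uniqueness.
\end{proof}

For regular $c$ we have $\A_c=\A/(\hm-c)$. In other words, each boundary Wilson loop is set equal to its classical value, as in \cite{RS}. If $e^{2\pi ic}$ is central, condition (ii) is empty.

\subsection{Shift bimodules}

Fix a boundary circle, say the $j$-th, and an irreducible representation $E$ of $G^n$. Let $\Lambda$ be the set of weights of $E_j$ and of its dual. For a polynomial class function $\phi$ of the $j$-th holonomy, write
\[
\prod_{\nu\in\Lambda}\bigl(X-\phi(\mu_j+\hbar\nu)\bigr)=\sum_k\phi_k(\mu_j)X^k .
\]
Since $\Lambda$ is Weyl invariant, the $\phi_k$ are polynomial class functions with coefficients in $\C[[\hbar]]$.

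\begin{proposition}\label{prop:annulus}
For all $b\in\Sk(E)$ we have $\sum_k\phi(\hm)^{\star k}\star b\star\phi_k(\hm)=0$.
\end{proposition}

\begin{proof}
We may assume that $b$ crosses a collar of the boundary circle in a single radial strand. The left hand side replaces this strand by a skein $x$ in the thickened collar, made of the strand and of loops above and below it. We show that $x=0$.

The thickened collar is a solid torus $S^1\times D^2$. Turn $D^2$ by a right angle, so that the strand becomes vertical and the lower loops lie between the strand and the axis of the torus. Placing a strand coloured $E_\lambda$ along the axis gives a homomorphism $\ev_\lambda$ from skeins with these two ends to $\End_{\mathcal C}(E_\lambda\otimes E_j)$, where $E_j$ may be dualized according to the orientation. The lower loops encircle $E_\lambda$, so $\phi_k(\hm)$ acts by $\phi_k(\hbar(\lambda+\rho))$. The upper loops encircle the tensor product. Its summands are of the form $E_{\lambda+\nu}$ with $\nu\in\Lambda$, and on such a summand $\phi(\hm)$ acts by $\phi(\hbar(\lambda+\rho)+\hbar\nu)$. Hence $\ev_\lambda(x)=0$ for all $\lambda$.

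Suppose that $x\neq0$. By Theorem~\ref{thm:skein} for the annulus, $x=\hbar^k(x_0+O(\hbar))$ with $x_0\colon G\to\End(E_j)$ a non-zero equivariant polynomial map. Let $y$ be a skein whose classical limit is the pointwise adjoint $x_0^*$. Closing the strand of $xy$ gives a closed skein $\psi(\hm)$ in the annulus. Its leading term is the trace of $x_0x_0^*$, so $\psi\neq0$. On the other hand, $\psi(\hbar(\lambda+\rho))$ is a partial trace of $\ev_\lambda(x)\ev_\lambda(y)$, and so vanishes for all dominant $\lambda$. Now $\psi$ is a finite sum of exponentials $e^{2\pi i(\eta,\cdot)}$. The functions $\lambda\mapsto e^{2\pi i\hbar(\eta,\lambda)}$ are distinct characters of the monoid of dominant weights, so they are linearly independent over $\C((\hbar))$. Thus $\psi=0$, a contradiction.
\end{proof}

From now on, until the end of this section, we work on $M^\circ$.

\begin{proposition}\label{prop:shift}
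Let $\nu$ be a dominant weight of $G^n$ in the root lattice. Then
\[
\LL_\nu=\{\,b\in\B_{E_\nu}:\ \hm\star b=b\star(\hm+\hbar\nu)\,\}
\]
is a direct summand of the bimodule $\B_{E_\nu}$, and modulo $\hbar$ it is the sheaf of sections of $L_\nu$.
\end{proposition}

\begin{proof}
In each order of $\hbar$, Proposition~\ref{prop:annulus} is a polynomial identity in finite jets of $\phi$ and $b$. Polynomial class functions realize all jets at a regular point, so the identity holds for all smooth $\phi$. Take $\phi=(\xi,\cdot)$ linear. We obtain
\[
\prod_{\eta\in\Lambda}\bigl(\xi,\ \hbar^{-1}\ad\hm_j-\eta\bigr)=0\qquad\text{for all }\xi\in\ft .
\]
For generic $\xi$ the roots of this polynomial are distinct. The components of $\hbar^{-1}\ad\hm$ are commuting bimodule endomorphisms. They are therefore simultaneously diagonalizable, with constant joint eigenvalues independent of $\hbar$.

It remains to compute $\hbar^{-1}\ad\hm$ modulo $\hbar$. The commutator of $b$ with a boundary loop coloured $F$ is a single crossing change, which to first order inserts $2\pi i\hbar t$. Only the Cartan part of $t$ survives the trace over $F$. On the part of $b$ of weight $\eta$ for the boundary holonomy, the commutator is thus multiplication by
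\[
2\pi i\hbar\sum_{\zeta}(\zeta,\eta)\,e^{2\pi i(\zeta,\mu_j)}=\hbar\,\partial_\eta\chi_F(\mu_j),
\]
where $\zeta$ runs over the weights of $F$ with multiplicity. (The overall sign depends on orientation conventions. With the other sign, replace $\nu$ by $-\nu$ in the definition of $\LL_\nu$; nothing below is affected.) Hence modulo $\hbar$ the eigenspaces are the weight bundles, and the one of highest weight is $L_\nu$.
\end{proof}

In particular, a local section of $\LL_\nu$ with nowhere vanishing classical limit generates $\LL_\nu$ freely, both as a left and as a right module. Composing $\star$ with the projection $E_\nu\otimes E_{\nu'}\to E_{\nu+\nu'}$ gives products $\LL_\nu\otimes\LL_{\nu'}\to\LL_{\nu+\nu'}$. They are associative, since $\Phi$ fixes a tensor product of three highest weight vectors. Choose a basis $\nu_1,\dots,\nu_{nr}$ of $\h$ consisting of dominant weights in the root lattice, and put
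\[
\At=\bigoplus_{k\in\N^{nr}}\LL_{\sum k_i\nu_i}.
\]
This is a graded sheaf of algebras on $M^\circ$, commutative modulo $\hbar$, whose part of degree zero is $\A$. A local generator $u$ of $\LL_{\nu_i}$ defines an automorphism $\sigma_u=\mathrm{id}+O(\hbar)$ of $\At$ by $a\star u=u\star\sigma_u(a)$.

On a box in $M^\circ$, the algebra $\A$ is the Moyal algebra with parameters $\hm=\mu$. Let $\sh_i=e^{\hbar\partial_{\nu_i}}$ be the automorphism which shifts the parameters by $\hbar\nu_i$, and let $\nabla_i=(\sh_i-1)/\hbar$. The operator $\nabla_i$ is $\partial_{\nu_i}$ times an invertible series with constant coefficients. Therefore the Koszul complex of the $\nabla_i$ is isomorphic to the de Rham complex, and \emph{the Poincar\'e lemma holds for the $\nabla_i$}.

\begin{proposition}\label{prop:crossed}
On a box in $M^\circ$ there are generators $u_i$ of $\LL_{\nu_i}$ such that
\[
a\star u_i=u_i\star\sh_i(a)\quad(a\in\A),\qquad u_i\star u_j=u_j\star u_i .
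\]
\end{proposition}

\begin{proof}
We omit $\star$. For any generator $u_i$, the automorphism $\sigma_{u_i}\circ\sh_i^{-1}$ of $\A$ fixes $\mu$ and is the identity modulo $\hbar$. By Proposition~\ref{prop:local}(iii) its logarithm is $\ad d$ for some $d$. Replacing $u_i$ by $u_i\exp_\star(d)$ gives the first relation.

Now $u_iu_j$ and $u_ju_i$ induce the same automorphism of $\A$ and agree modulo $\hbar$. So $u_iu_j=u_ju_i\,e^{\hbar\gamma_{ij}}$, with $\gamma_{ij}=-\gamma_{ji}$ a function of $\mu$. Reordering $u_iu_ju_k$ into $u_ku_ju_i$ in two ways gives
\[
\nabla_i\gamma_{jk}-\nabla_j\gamma_{ik}+\nabla_k\gamma_{ij}=0 .
\]
Replacing $u_i$ by $u_ie^{\phi_i(\mu)}$ adds $\nabla_j\phi_i-\nabla_i\phi_j$ to $\gamma_{ij}$. By the Poincar\'e lemma we can make all $\gamma_{ij}$ zero.
\end{proof}

\section{Leaves and characteristic classes}

We now run Deligne's construction for the algebra $\At$. The centre of $\A$ contains all functions of $\hm$, but the centre of $\At$ contains only constants. We will therefore get ordinary cohomology classes on $M^\circ$, not just classes on its leaves.

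\subsection{A class on the regular part}

\begin{definition}
Let $\varepsilon\in\C$ and $w\in\h\otimes\C[[\hbar]]$. A \emph{derivation of type $(\varepsilon,w)$} is a degree-preserving derivation $D$ of $\At$, equal to $\varepsilon\hbar\partial_\hbar$ plus a series of differential operators, such that $D\hm=\varepsilon\hm+w$.
\end{definition}

\begin{proposition}\label{prop:types}
Derivations of every type exist locally. The derivations of type $(0,0)$ are locally the $\hbar^{-1}\ad d$ with $d\in\A$, and $d$ is unique up to a constant in $\C[[\hbar]]$.
\end{proposition}

\begin{proof}
Use the model of Proposition~\ref{prop:crossed}. The derivation
\[
\varepsilon\bigl(\hbar\partial_\hbar+\tfrac12y\partial_y+\mu\partial_\mu\bigr)+\partial_w
\]
of $\A$ commutes with all $\sh_i$. It therefore extends to $\At$ by $u_i\mapsto0$.

Let $D$ have type $(0,0)$. By Proposition~\ref{prop:local}(iii), after subtracting some $\hbar^{-1}\ad d$ we may assume that $D$ vanishes on $\A$. The first relation of Proposition~\ref{prop:crossed} gives $Du_i=u_i\phi_i(\mu)$, and the second gives $\nabla_i\phi_j=\nabla_j\phi_i$. Hence $\phi_i=\nabla_i\psi$ for some $\psi$, and $D=\hbar^{-1}\ad\psi(\mu)$. Finally, if $\ad d=0$, then $d$ is a function of $\mu$ killed by all $\nabla_i$, so it is constant.
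\end{proof}

Choose local derivations $D_\alpha$ of type $(\varepsilon,w)$ and write $D_\beta-D_\alpha=\hbar^{-1}\ad d_{\alpha\beta}$. The \v Cech coboundary of $d_{\alpha\beta}$ defines a class
\[
\Theta(\varepsilon,w)\in H^2(M^\circ,\C)[[\hbar]],
\]
independent of the choices. It is additive in $(\varepsilon,w)$, and $\Theta(0,w)$ is $\C[[\hbar]]$-linear in $w$. The next statement is a quantum Duistermaat--Heckman theorem.

\begin{proposition}\label{prop:DH}
We have $\Theta(0,\nu_i)=\pm2\pi i\,c_1(L_{\nu_i})$, with a universal sign.
\end{proposition}

\begin{proof}
Choose local generators $u_\alpha$ of $\LL_{\nu_i}$ and put $\ell_\alpha=\log\sigma_{u_\alpha}$. Then $\hbar^{-1}\ell_\alpha$ has type $(0,\nu_i)$. On overlaps write $u_\beta=u_\alpha\star\exp_\star(-g_{\alpha\beta})$, so that $\sigma_{u_\beta}=e^{\ad g_{\alpha\beta}}\circ\sigma_{u_\alpha}$.

Let $\bullet$ be the Baker--Campbell--Hausdorff product in the semidirect product of the Lie algebra $\A$ with $\C[[\hbar]]\ell_\alpha$. It converges, since all brackets are divisible by $\hbar$. Define $d_{\alpha\beta}\in\A$ by $g_{\alpha\beta}\bullet\ell_\alpha=\ell_\alpha+d_{\alpha\beta}$. As derivations of $\At$, we then have $\ell_\beta=\ell_\alpha+\ad d_{\alpha\beta}$. Applying this three times and using the associativity of $\bullet$ gives
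\[
(g_{\gamma\alpha}\bullet g_{\beta\gamma}\bullet g_{\alpha\beta})\bullet\ell_\alpha=\ell_\alpha+d_{\alpha\beta}+d_{\beta\gamma}+d_{\gamma\alpha}.
\]
The element in parentheses has $\star$-exponential $1$, so it is a locally constant element of $2\pi i\Z$. It therefore equals its classical limit, which is the \v Cech cocycle of $\pm2\pi i\,c_1(L_{\nu_i})$. Being central, it also equals $d_{\alpha\beta}+d_{\beta\gamma}+d_{\gamma\alpha}$.
\end{proof}

\subsection{Crossing the walls}

The algebra $\At$ exists only on $M^\circ$, but $\A$ and its Euler derivations extend over the walls of the alcove. This constrains $\Theta$.

\begin{proposition}\label{prop:wall}
Let $U$ be a box around a point of $M_c$, where $c$ is arbitrary, and let $D$ be the Euler derivation of Proposition~\ref{prop:local}. Then on $U^\circ$ we have
\[
D\hm=\hm-c\qquad\text{and}\qquad\Theta(1,-c)=0 .
\]
\end{proposition}

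\begin{proof}
Since $D$ preserves the centre and $D\hat z=\hat z$, we can write $D\hm=\hm-c+w(\hm)$. Here $w$ is a series of smooth maps from the set $C$ of \eqref{eq:regular-box} to $\h_\s\otimes\C$.

Fix $c'\in C$, and let $D_\alpha$ be local derivations of type $(1,w(c')-c)$. The differences $D_\alpha-D$ are $\C[[\hbar]]$-linear and preserve the ideal $(\hm-c')$. So they induce derivations of $\A_{c'}$, which are locally of the form $\hbar^{-1}\ad d_\alpha$. In $\A_{c'}$, the cochain $d_{\alpha\beta}$ thus differs from $d_\beta-d_\alpha$ by constants. It follows that
\begin{equation}\label{eq:wall}
\Theta(1,-c)+\Theta(0,w(c'))=0
\end{equation}
on $U\cap M_{c'}$, and hence on $U^\circ$, which retracts to it. By Proposition~\ref{prop:DH}, the map $\Theta(0,\cdot)$ is injective from $\h_\s\otimes\C[[\hbar]]$ to $H^2(U^\circ,\C)[[\hbar]]$. So $w$ is constant.

The function $|\mu-c|^2$ is $W_c$-invariant, so $|\hm-c|^2$ is a central element on all of $U$. The same is then true of
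\[
D|\hm-c|^2-2|\hm-c|^2=2(w,\hm-c).
\]
By Proposition~\ref{prop:local}(ii), the linear function $(w,\cdot-c)$ on $C$ is the restriction of a series of $W_c$-invariant smooth functions. Taking the differential at $c$, we find that $w$ is $W_c$-invariant. But $\h_\s$ has no invariant vectors, so $w=0$. The second claim follows from \eqref{eq:wall}.
\end{proof}

\begin{proposition}\label{prop:global}
For every $c\in\h$, the class $\Theta(1,-c)$ does not depend on $\hbar$.
\end{proposition}

\begin{proof}
Let $\Xi$ be the coefficient of a positive power of $\hbar$ in $\Theta(1,-c)$. By Proposition~\ref{prop:DH}, $\Xi$ does not depend on $c$. By Proposition~\ref{prop:wall}, it therefore vanishes on $U^\circ$ for every box $U$.

Let $\iota\colon M^\circ\to M$ be the inclusion. The sets $U^\circ$ are connected and simply connected by \eqref{eq:regular-box}, so $\iota_*\C=\C$ and $R^1\iota_*\C=0$. The Leray spectral sequence gives an exact sequence
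\[
H^2(M,\C)\to H^2(M^\circ,\C)\to H^0(M,R^2\iota_*\C).
\]
The class $\Xi$ maps to zero on the right, and the group on the left is zero by Proposition~\ref{prop:H2}.
\end{proof}

\subsection{The characteristic class}

\begin{theorem}\label{thm:class}
For every $c\in\Delta^n$, the star product $\A_c$ on $M_c$ has characteristic class $[\omega_c]/\hbar$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:deligne} and Proposition~\ref{prop:quotient}, it suffices to show that $d(\A_c)$ does not depend on $\hbar$.

Let $c$ be regular. A derivation of type $(1,-c)$ preserves the ideal $(\hm-c)$ and induces an Euler derivation of $\A_c$. So $d(\A_c)$ is the restriction of $\Theta(1,-c)$ to $M_c$, and Proposition~\ref{prop:global} applies.

For general $c$, we evaluate $d(\A_c)$ on a $2$-cycle $\zeta$. We may assume that $\zeta$ lies in a connected, relatively compact open set $S\subset M_c$. Let $p\colon N=Y\times_KB_\kk\to S$ be the neighbourhood from Proposition~\ref{prop:box}, and choose a finite good cover $\{S_\alpha\}$ of $S$. If the cover is fine enough and $B_\kk$ is small enough, Proposition~\ref{prop:local} gives Euler derivations $D_\alpha$ of $\A$ on $p^{-1}(S_\alpha)$, with
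\[
D_\beta-D_\alpha=\hbar^{-1}\ad d_{\alpha\beta},\qquad d_{\alpha\beta}+d_{\beta\gamma}+d_{\gamma\alpha}=\phi_{\alpha\beta\gamma}(\hm).
\]
The $\phi_{\alpha\beta\gamma}$ form a \v Cech cocycle on $S$ with values in series of $W_c$-invariant smooth functions near $c$. Let $\phi$ be its value on $\zeta$. The $D_\alpha$ descend to $\A_c$, so $\langle d(\A_c),\zeta\rangle$ is the image of $\phi(\hm)$ in $\A_c$. It is thus enough to show that $\phi$ is a constant complex number.

Let $c'\in\mu(N)$ be regular. By Proposition~\ref{prop:wall}, the $D_\alpha$ act on $\hm$ in the same way as derivations of type $(1,-c)$. They therefore differ from the latter by locally inner derivations of $\A$. Hence
\[
p^*[\phi_{\alpha\beta\gamma}(c')]=\Theta(1,-c)\big|_{N\cap M_{c'}} .
\]
The set $N\cap M^\circ$ is the product of $Y/T^n$ with a convex set of values $c'$. So the right hand side is a class on $Y/T^n$ independent of $c'$, and it is independent of $\hbar$ by Proposition~\ref{prop:global}. The map $Y/T^n\to S$ is a bundle of flag manifolds, whose fibre cohomology is generated by the $c_1(L_\nu)$. By the Leray--Hirsch theorem, $p^*$ is injective. Thus $\phi$ is a constant complex number on an open chamber, and by invariance and continuity everywhere.
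\end{proof}

\subsection{Closed surfaces and other quantizations}

\begin{corollary}
The star product $\A_c$ is equivalent to the Fedosov star product with Weyl curvature $\omega_c$, and to the Kontsevich star product of the Goldman bracket on $M_c$, both normalized as in \eqref{eq:commutator}.
\end{corollary}

\begin{proof}
Both have class $[\omega_c]/\hbar$. See \cite{Del} for the first and \cite{BDW} for the second.
\end{proof}

Let $G=SU(d)$, $g\ge2$ and $n=1$, and let $e^{2\pi ic}$ generate the centre. Then $M_c$ is the compact moduli space of stable bundles of rank $d$ and fixed determinant of coprime degree. For any K\"ahler structure with form $\omega_c$, it carries the Berezin--Toeplitz star product, with formal parameter $1/k$. We orient $\Sigma$ so that its commutator agrees with \eqref{eq:commutator} to first order when $\hbar=1/k$.

\begin{corollary}\label{cor:BT}
The Berezin--Toeplitz star product is equivalent to $\A_c$ with $\hbar=1/(k+d)$. No other change of parameter has this property.
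\end{corollary}

\begin{proof}
Its class is $k[\omega_c]+\frac12c_1(M_c)$ by \cite{KS}, and $c_1(M_c)=2d\,[\omega_c]\neq0$ by \cite{AB}.
\end{proof}

Now let $G$ be arbitrary, $n=1$ and $c=0$. Then $M_0$ is the smooth moduli space of the closed surface $\bar\Sigma$ obtained by gluing in a disk. The next proposition shows that Theorem~\ref{thm:class} describes the skein quantization of $\bar\Sigma$.

\begin{proposition}\label{prop:closed}
The homomorphism $\Sk\to\A_0(M_0)$ factors through the skein algebra of $\bar\Sigma$.
\end{proposition}

\begin{proof}
The skein algebra of $\bar\Sigma$ is $\Sk/J$, where $J$ is spanned by the relations which slide a strand across the disk. Equivalently, $J$ is spanned by the skeins $\langle b,s\rangle$ glued from $b\in\Sk(E)$, placed outside a collar of the boundary, and a skein $s$ in the collar, with one end, which vanishes in the disk. The classical limits of such $s$ are the equivariant maps $G\to E^*$ with components in the maximal ideal $\m\subset\OO(G)$ of the unit. For $f\in\Sk$ we have $\hbar^{-1}[f,\langle b,s\rangle]=\langle\hbar^{-1}[f,b],s\rangle$, so $J$ is closed under $\hbar^{-1}[\ ,\ ]$.

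Suppose that the image of $J$ is non-zero. Let $\hbar^k$ be the largest power which divides all of it; clearly $k\ge1$. For $x\in M_0$ and $j\in J$, let $\ell(j)$ be the value at $x$ of the coefficient of $\hbar^k$ in the image of $j$. Choose $x$ so that $\ell\neq0$.

Since $\ell(\hbar J)=0$, the number $\ell\langle b,s\rangle$ depends only on the classical limits of $b$ and $s$. A two-ended skein in a collar between $b$ and $s$ can be counted as part of either. Also $\ell(f\star j)=f(x)\ell(j)$. Hence $\ell$ factors through the fibre at $x$ of the $\OO(R)^G$-module $(\OO(R)\otimes_{\OO(G)}\m)^G$. Near the good point $x$, the complexified quotient map of $R$ is a principal bundle, so this fibre is $\m/\m^2$. The boundary holonomy is a submersion at $x$, so $\m/\m^2$ is the conormal space of $M_0$ at $x$. Thus $\ell(j)$ depends only on the differential at $x$ of the classical limit of $j$.

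By Proposition~\ref{prop:box}, the Poisson bracket makes this conormal space a Lie algebra isomorphic to $\g_\C$. It is therefore spanned by the differentials of the elements $\hbar^{-1}[j,j']$. The images of these elements are divisible by $\hbar^{2k}$. So $\ell=0$, a contradiction.
\end{proof}

\section{Traces on symplectic leaves}

Let $\tr f=\int_Rf$ be the Haar integral. On spin networks it is the projection to the trivial colouring. It is a trace for $\star$ \cite{RS}, \cite[Section~5]{Pul}; for $SU(2)$ it is the Yang--Mills measure of \cite{BFK}. By \eqref{eq:calculus}, each coefficient of $\phi\mapsto\tr(f\star\phi(\hm))$ is an invariant distribution on $G^n$. We write its Fourier series as
\begin{equation}\label{eq:density}
\tr_c(f)=\sum_{\lambda=(\lambda_1,\dots,\lambda_n)}\tr\bigl(f\star\chi_\lambda(\hm)\bigr)\;\overline{\chi_\lambda(c)} .
\end{equation}
This is the series of Roche and Szenes, expanded term by term in $\hbar$.

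\begin{definition}[\cite{RS}]
A regular $c$ is \emph{non-special} if $(\varpi,\sum_jw_jc_j)\notin\Z$ for all fundamental weights $\varpi$ and all elements $w_1,\dots,w_n$ of the Weyl group.
\end{definition}

For such $c$, all points of $\mu^{-1}(c)\subset R$ have finite stabilizers. Indeed, otherwise the holonomy would be conjugate into a maximal Levi subgroup. Some $\varpi$ is a character of this subgroup, and it kills the product of the boundary holonomies, which is a product of commutators.

It follows that $\mu$ is a proper submersion near $\mu^{-1}(c)$, and that $\overline M_c=\mu^{-1}(c)/G^n$ is a compact symplectic orbifold. It is connected \cite[Section~7]{AMM}. The first step of Proposition~\ref{prop:local} works in orbifold charts, so $\A/(\hm-c)$ is a star product on $\overline M_c$ which extends $\A_c$.

The fixed locus of a non-central stabilizing element with centralizer $H$ has codimension $\varkappa\dim G/H$ in a chart of $\overline M_c$. This is at least $4$, since no such elements occur for $SU(2)$. Hence $M_c$ is connected and dense, and $H^2(\overline M_c,\C)$ injects into $H^2(M_c,\C)$. By Theorem~\ref{thm:class}, the class of the star product on $\overline M_c$ is $[\omega_c]/\hbar$. Let $\Tr_c$ be its canonical trace.

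\subsection{The Haar trace and the canonical trace}

We first record how to compute the coefficients of \eqref{eq:density}. Let $f$ be a spin network with edge colours $F_e$, pushed into the interior of $\Sigma$. Then $f\star\chi_\lambda(\hm)$ has no crossings. Along an edge $e$ it has three strands: $F_e$ in the middle, and two antiparallel strands, coloured say $E_{\lambda_i}$ and $E_{\lambda_j}$. Choose a basis $\phi_a$ of $\Hom(E_{\lambda_i},E_{\lambda_j}\otimes F_e)$ and morphisms $\phi^a$ in the opposite direction with $\phi^a\phi_b=\delta_{ab}$.

Projecting to the trivial colour cuts the edge, puts $\phi_a$ at one end and $\phi^a$ at the other, sums over $a$ and divides by $\dim_qE_{\lambda_i}$. Each vertex $v$ is now surrounded by a circle. Cutting the circle open at some strand $E_{\lambda_{j(v)}}$ gives an endomorphism of this representation, that is, a scalar $s_v$. Thus
\begin{equation}\label{eq:state-sum}
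\tr\bigl(f\star\chi_\lambda(\hm)\bigr)=\frac{\prod_v\dim_qE_{\lambda_{j(v)}}}{\prod_e\dim_qE_{\lambda_{i(e)}}}\ \sum_{(a_e)}\ \prod_vs_v .
\end{equation}
There are $\varkappa$ more edges than vertices. For $f=1$ we get $(\dim_qE_{\lambda_1})^{-\varkappa}$ if all $\lambda_j$ are equal, and zero otherwise.

\begin{theorem}\label{thm:trace}
Let $f\in C^\infty(R)^{G^n}[[\hbar]]$. On the set of non-special $c$, the coefficients of $\tr_c(f)$ are smooth functions, and
\[
\Tr_c(f)=\mathcal N(\hbar)\prod_j\delta(c_j)\cdot\tr_c(f),\qquad
\mathcal N(\hbar)=|Z|\,\bigl(|P/Q^\vee|\,\hbar^{-r}\bigr)^{g-1}\,\delta(\hbar\rho)^{-\varkappa}.
\]
\end{theorem}

\begin{proof}
Let $\phi$ be supported in the non-special set. By Taylor's formula,
\[
f\star\phi(\hm)=\sum_I(\partial^I\phi\circ\mu)\cdot P_I(f),
\]
where the $P_I$ are series of differential operators and the sum is finite in each order of $\hbar$. Integrate along the fibres of the proper submersion $\mu$, and then by parts in $c$. This shows that $\tr_c(f)$ is smooth in $c$, and that it is the integral over $\mu^{-1}(c)$ of a series of differential operators applied to $f$. If $\overline M_c$ is empty, both sides of the formula vanish, so assume that it is not.

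Since $\phi(\hm)$ is central, $\tr_c$ vanishes on commutators. Since $\phi\mapsto\phi(\hm)$ is a homomorphism, it vanishes on the ideal $(\hm-c)$. So $\tr_c$ is a trace on the star product of $\overline M_c$, given by a smooth density. By Theorem~\ref{thm:index} it is a multiple of $\Tr_c$ on the connected manifold $M_c$, and by density on $\overline M_c$. As $\Tr_c(1)\neq0$, it remains to check the formula for $f=1$.

By Theorems~\ref{thm:index} and~\ref{thm:class},
\[
\Tr_c(1)=\int_{\overline M_c}e^{\omega_c/\hbar}\,\hat A(\overline M_c).
\]
Let $\mathrm{Ad}$ be the adjoint bundle at $v_1$. The tangent bundle of $G^{\varkappa+1}/G$ is stably isomorphic to $\varkappa$ copies of $\mathrm{Ad}$, and the normal bundle of $\overline M_c$ is trivial. The bundle $\mathrm{Ad}$ is the sum of a trivial bundle and the line bundles $L_\alpha$, for $\alpha$ a positive root of the first factor of $G^n$. By the Duistermaat--Heckman theorem, $\partial_\alpha[\omega_c]=\pm c_1(L_\alpha)$. Therefore
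\begin{equation}\label{eq:Ahat}
\Tr_c(1)=\hbar^{-m}\prod_{\alpha>0}\Bigl(\frac{\hbar\partial_\alpha/2}{\sinh(\hbar\partial_\alpha/2)}\Bigr)^{\varkappa}\Vol(\overline M_c),
\end{equation}
where the derivatives act on $c_1$, and $m=r(g-1)+\varkappa\,\#\{\alpha>0\}$ is half of the dimension. Witten's volume formula \cite{Wit,BL,AMW} is the identity of distributions
\[
\Vol(\overline M_c)=|Z|\,|P/Q^\vee|^{g-1}\sum_\lambda\ \prod_{\alpha>0}\bigl(2\pi(\alpha,\lambda+\rho)\bigr)^{-\varkappa}\ \prod_j\delta(c_j)\overline{\chi_\lambda(c_j)},
\]
with $\lambda$ running over the dominant weights of $G$. By the Weyl character formula, the operator in \eqref{eq:Ahat} acts on each term by a scalar. It replaces each factor $2\pi(\alpha,\lambda+\rho)$ by $2\hbar^{-1}\sin\pi\hbar(\alpha,\lambda+\rho)$. Using \eqref{eq:qdim}, we obtain
\[
\Tr_c(1)=\mathcal N(\hbar)\sum_\lambda(\dim_qE_\lambda)^{-\varkappa}\prod_j\delta(c_j)\overline{\chi_\lambda(c_j)} .
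\]
By \eqref{eq:state-sum}, this is the desired formula for $f=1$.
\end{proof}

\begin{example}
For $G=SU(2)$ and the one-holed torus, $\overline M_c$ is a sphere of area $1-\tau$, where $\tau=(\alpha,c)$. For $f=1$ the right hand side of Theorem~\ref{thm:trace} is the termwise expansion of $2\sum_{l\ge1}\sin(\pi l\tau)/\sin(\pi l\hbar)$. For $0<\tau<1$ this equals $(1-\tau)/\hbar$. At $\hbar=1/(k+2)$ and $\tau=(\lambda+1)/(k+2)$, with $\lambda$ even, we get the Verlinde dimension $k+1-\lambda$.
\end{example}

\subsection{Asymptotics of the Roche--Szenes trace}

So far $\hbar$ has been formal. Now let $f$ be a spin network for the quantum group, whose coupons are rational in a fixed root of $q$. Through Drinfeld's equivalence, it defines an element of $\Sk[\hbar^{-1}]$. Formula \eqref{eq:state-sum} gives a rational function $a_\lambda(q)$, whose expansion at $q=e^{\pi i\hbar}$ is $\tr(f\star\chi_\lambda(\hm))$. The trace of Roche and Szenes is
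\[
\tr_{c,q}(f)=\sum_\lambda a_\lambda(q)\,\overline{\chi_\lambda(c)} .
\]
We evaluate it for real $q<1$, so close to $1$ that the coupons have no poles.

\begin{proposition}\label{prop:rational}
The function $\lambda\mapsto a_\lambda$ is supported on a finite disjoint union of sets of dominant weights of the form
\[
\Bigl\{\lambda^0+\sum_{i\in J}k_i(\varpi_i,\dots,\varpi_i):\ k\in\N^J\Bigr\},\qquad J\subset\{1,\dots,r\}.
\]
On each of them, $a_\lambda$ is a finite sum of terms
\begin{equation}\label{eq:term}
b(q)\,q^{\ell_0(k)}\Big/\prod_{p\ge1}\bigl(1-q^{\ell_p(k)}\bigr).
\end{equation}
Here $b$ is rational in a root of $q$, the product is finite, and the $\ell_p$ are affine functions with positive constant term and non-negative linear coefficients. All coefficients of $\ell_0$ are positive.
\end{proposition}

\begin{proof}
If $a_\lambda\neq0$, the colours on the two sides of an edge $e$ differ by a weight of $F_e$. So the differences $\lambda_j-\lambda_1$ take finitely many values, and we fix them. For a large integer $k_0$, divide the dominant weights $\lambda_1$ into sets on which each coordinate either has a fixed value less than $k_0$ or runs over all integers $\ge k_0$. These give sets of the stated form.

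We compute each $s_v$ in \eqref{eq:state-sum} on a highest weight vector. Only weight spaces $E_{\lambda_j}[\lambda_j-\beta]$ occur for which the height of $\beta$ is bounded in terms of $f$. If $k_0$ is large, the set of such $\beta$ for which the weight space is non-zero is constant on each of our sets.

Let $\Omega$ be the quantum Casimir operator \cite[Section~6.1]{Lus}. It equals $1$ plus a sum of terms which first raise and then lower the weight by the same non-zero amount. It acts on $E_\eta[\eta']$ by $q^{|\eta+\rho|^2-|\eta'+\rho|^2}$. We use it in two ways.

First, on a non-zero weight space $E_{\lambda_j}[\lambda_j-\beta]$ with $\beta\neq0$, we have
\[
\mathrm{id}=(\Omega-1)/(q^{\ell}-1),\qquad \ell=2(\lambda_j+\rho,\beta)-(\beta,\beta)>0 .
\]
By iteration, the identity is a combination of operators $X\,\pi_j\,X'$. Here $\pi_j$ is the projection on the highest weight line, and $X,X'$ are elements of the quantum group independent of $k$. The coefficients have the form \eqref{eq:term}, apart from the condition on $\ell_0$.

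Second, $\sum_a\phi_a\pi_i\phi^a$ is the projection of the weight $\lambda_i$ subspace of $E_{\lambda_j}\otimes F_e$ on its highest weight vectors. On this subspace it equals
\[
\prod_{\beta}\frac{\Omega-q^{\ell_\beta}}{1-q^{\ell_\beta}},\qquad \ell_\beta=2(\lambda_i+\rho,\beta)+(\beta,\beta)>0,
\]
where $\beta$ runs over the non-zero sums of positive roots of bounded height.

Insert the first formula between any two consecutive intertwiners in each $s_v$. Commute $X$ through $\phi_a$ and $X'$ through $\phi^a$, and carry out each sum over $a$ by the second formula. What remains are matrix elements of fixed elements of the quantum group between highest weight vectors. These are Laurent polynomials in fixed rational powers of the $q^{k_i}$. Together with \eqref{eq:qdim}, this gives \eqref{eq:term}, except for the condition on $\ell_0$.

To obtain this condition, put all terms over a common denominator, and fix a generic $q<1$ close to $1$. The representations of the quantum group are then unitary. We can take the $\phi_a$ to be isometries with adjoints $\phi^a$, and there are at most $\dim F_e$ of them. So the sum in \eqref{eq:state-sum} is bounded uniformly in $\lambda$, and $|a_\lambda|\le C\,q^{2\varkappa(\lambda_1,\rho)}$. The numerator is thus a finite sum of exponentials in $k$ which decays exponentially in each $k_i$. Hence only positive exponents occur. The constant term of $\ell_0$ can be made positive by changing $b$.
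\end{proof}

\begin{theorem}\label{thm:asymptotics}
Let $c$ be non-special. The series $\tr_{c,q}(f)$ converges for $q<1$ close to $1$. As $q=e^{\pi i\hbar}$ tends to $1$ from below, it has the asymptotic expansion $\tr_c(f)$. Consequently
\[
\mathcal N(\hbar)\prod_j\delta(c_j)\cdot\tr_{c,q}(f)\ \sim\ \Tr_c(f).
\]
\end{theorem}

\begin{proof}
Convergence follows from Proposition~\ref{prop:rational}. Put $q=e^{-\epsilon}$. By the same proposition and the Weyl character formula, $\prod_j\delta(c_j)\cdot\tr_{c,q}(f)$ is a finite combination of series
\[
\sum_{k\in\N^J}y^k\,H(k,\epsilon),\qquad H(k,\epsilon)=e^{-\epsilon\ell_0(k)}\prod_{p\ge1}\frac{\epsilon}{1-e^{-\epsilon\ell_p(k)}} .
\]
The coefficients of the combination are smooth in $c$ and meromorphic at $\epsilon=0$. The numbers $y_i=e^{-2\pi i(\varpi_i,\sum_jw_jc_j)}$ differ from $1$, as $c$ is non-special.

Let $h$ be $e^{-\epsilon\ell}$ or $\epsilon/(1-e^{-\epsilon\ell})$. For $0\le\epsilon\le1$ and $\ell$ bounded below by a positive constant, $|\partial_\epsilon^j\partial_\ell^sh|\le C_{j,s}\,\ell^{\,j-s}$. Moreover, if $\ell_p$ depends on $k_i$, it is at least a positive constant times $1+k_i$. Hence
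\[
|\partial_\epsilon^j\partial_k^IH|\le C_{j,I}\prod_{i\in J}(1+k_i)^{j-I_i}\qquad(k\in\R_{\ge0}^J,\ 0\le\epsilon\le1).
\]
Multiply the series by $\prod_i(1-y_i)^{s}$. This replaces $H$, extended by zero to $\Z^J$, by its $s$-th finite difference in every variable. In each variable, either $k_i<s$, or this difference is an average of an $s$-th derivative. So the $j$-th $\epsilon$-derivatives of the new coefficients are $O\bigl(\prod_i(1+k_i)^{j-s}\bigr)$.

For $s\ge j+2$, the new series therefore converges together with $j$ derivatives, uniformly in $y$ and in $\epsilon\in[0,1]$. Dividing again by $\prod_i(1-y_i)^s$, we see that the original sum extends smoothly to $\epsilon=0$. Its $j$-th derivative there is the restriction to $\{y_i\neq1\}$ of the distribution $\sum_ky^k\,\partial_\epsilon^jH(k,0)$. Adding up the terms gives exactly the coefficients of \eqref{eq:density}. The last claim follows from Theorem~\ref{thm:trace}.
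\end{proof}

Theorems~\ref{thm:class} and~\ref{thm:asymptotics} are the two halves of \cite[Conjecture~7.2]{RS}, for every compact simple simply connected group and any number of boundary circles.

\end{document}
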